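\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}

\title{\bf Non-compact quantum graphs with decaying matrix potentials: a criterion for the absence of singular continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

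{\bf Abstract.}
Consider a matrix Sturm--Liouville expression on a non-compact metric graph with finitely many edges. Suppose that, up to a summable term, its potential is dominated on the leads by a non-increasing function $W$. We find a necessary and sufficient condition on $W$ under which all self-adjoint realizations, for all such potentials, have empty singular continuous spectrum. Under this condition the absolutely continuous spectrum is $[0,\infty)$ with full multiplicity, and the eigenvalues do not accumulate in $(0,\infty)$. The criterion contains the theorem of Granovskyi, Malamud and Neidhardt on summable potentials. In the scalar half-line case it strictly extends both Kiselev's theorem on Coulomb decay and his construction of embedded singular continuous spectrum.

\tableofcontents

\section{Introduction}

Let $\cG$ be a connected metric graph with finitely many edges, of which $p_1>0$ are leads, i.e.\ copies of $[0,\infty)$. We study the self-adjoint realizations in $L^2(\cG;\C^m)$ of the expression
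$$
\mathcal A=-\frac{d^2}{dx^2}+Q,\qquad Q(x)=Q(x)^*\in\C^{m\times m}.
$$
Granovskyi, Malamud and Neidhardt \cite[Theorems 1.1 and 4.1]{GMN} proved that for $Q\in L^1$ no realization has singular continuous spectrum, and that the absolutely continuous spectrum is $[0,\infty)$ with multiplicity $mp_1$. The free scalar case is due to Ong \cite{Ong}.

More is known for a scalar potential $V$ on the half-line. Remling \cite{Rem} excluded positive singular spectrum for $V=o(1/x)$. Kiselev \cite{Kis} excluded singular continuous spectrum for $V=O(1/x)$. He also showed that it can occur under the bound $|V|\le g(x)/(1+x)$ whenever $g\to\infty$. Analogues of his first result were obtained by Damanik \cite{Dam} for Verblunsky coefficients and by Liu \cite{Liu} for periodic backgrounds. The absolutely continuous spectrum survives all $L^2$ perturbations, by Deift and Killip \cite{DK} and, for matrices, by Molchanov and Vainberg \cite{MV}. These results leave open the decay rates $W$ with $\liminf xW(x)<\infty=\limsup xW(x)$. To our knowledge, the Coulomb case has also not been treated for matrix potentials or on graphs.

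In this paper we decide the question for every monotone decay rate. A \emph{majorant} is a non-increasing function $W:[0,\infty)\to(0,\infty)$. Let $\mathcal Q_W$ be the class of potentials $Q=Q_0+Q_1$, with self-adjoint summands, such that $Q_0\in L^1(\cG;\C^{m\times m})$, $Q_1=0$ on the finite edges, and $|Q_1(x)|\le W(x)$ on each lead. We say that $W$ satisfies \emph{condition} (S) if there is a non-increasing function $h:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\tag{S}
\lim_{x\to\infty}h(x)=0,\qquad \int_0^\infty hW=\infty,\qquad
\sup_{x\ge0}\frac{h(x)}{W(x)}\exp\Big(-\int_0^x hW\Big)<\infty .
\end{equation}
The main result is as follows (see Theorems \ref{thA} and \ref{thB} for fuller statements).

\begin{theorem}\label{main}
For every graph $\cG$ as above, every $m\ge1$ and every majorant $W$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sigma_{sc}(\wt A)=\emptyset$ for every $Q\in\mathcal Q_W$ and every self-adjoint realization $\wt A$ of $\mathcal A$;
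\item[\rm(ii)] $W$ does not satisfy condition {\rm(S)}.
\end{itemize}
In this case $\sigma_{ac}(\wt A)=[0,\infty)$ with constant multiplicity $mp_1$, and the eigenvalues of $\wt A$ have no accumulation point in $(0,\infty)$.
\end{theorem}

Throughout we put $F(x)=\int_0^xW$. Two convenient tests follow from Lemma \ref{maj}.

\begin{corollary}\label{tests}
\begin{itemize}
\item[\rm(i)] Statement {\rm(i)} of Theorem \ref{main} holds if $W\in L^2$ and
$$
\liminf_{x\to\infty}\ \frac{F(x)}{-\log\int_x^\infty W^2}<\infty .
$$
In particular, it holds for the potentials of the form $L^1+O(1/x)$.
\item[\rm(ii)] It fails if $F(x)/\log x\to\infty$ or if $W\notin L^2$.
\end{itemize}
\end{corollary}

Part (i) contains the theorem of \cite{GMN} and Kiselev's first result, and part (ii) contains his second one. Both are extended strictly. Indeed, let $t_0=0$, $t_1=3$ and $t_{j+1}=\exp\exp t_j$.
\begin{itemize}
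\item If $W=t_j^{-1/2}/\log t_j$ on $[t_{j-1},t_j)$, then Corollary \ref{tests}(i) applies along the points $t_j$. There is no singular continuous spectrum, although $\limsup x^aW(x)=\infty$ for all $a>1/2$.
\item If $W=t_j^{-1/2}/j$ on $[t_{j-1},t_j)$, then (S) holds with $h=j^2W$. Singular continuous spectrum occurs, although $\liminf x^aW(x)=0$ for all $a$.
\end{itemize}

Section \ref{secP} collects elementary facts. In Section \ref{secV} we prove two estimates, one for transfer matrices at many energies and one for the local spectral measure. Both come from one differential identity. It is a local form of the rule by which the commutation method changes the $L^2$ trace formula; compare \cite{BL,DK,GT}. In Section \ref{secG} we use these estimates to extract a function $h$ from any singular continuous component.

Section \ref{secC} contains the converse construction. There $h^{-2}$ plays the role of the number of energies that have to be kept resonant at the same time. Potentials defined through their own Pr\"ufer angles, and the repeated splitting of eigenvalues, are ideas used in \cite{Kis}. Concentrating the spectral measure by separated bumps goes back to Pearson \cite{Pea}; see also \cite{KLS}. The volume argument in Lemma \ref{entropy} is of the kind used for entropy production \cite{Rue}.

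{\bf Notation.} $|\cdot|$ denotes the Euclidean norm of a vector, the operator norm of a potential, or Lebesgue measure. $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\vec u=(u,u')$. $\mathsf E_H$ is the spectral measure of $H$, and $\mu_g=\langle \mathsf E_H(\cdot)g,g\rangle$. A set of real numbers is \emph{$\eta$-separated} if its points are at distance at least $\eta$ from each other. The letters $c,C$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{secP}

\subsection{Majorants}

\begin{lemma}\label{maj}
Let $W$ be a majorant.
\begin{itemize}
\item[\rm(i)] Condition {\rm(S)} is preserved if $W$ is increased or multiplied by a positive constant.
\item[\rm(ii)] If $W\notin L^2$, then some majorant $\wt W\le W$ belongs to $L^2$ and satisfies {\rm(S)}.
\item[\rm(iii)] If $F(x)/\log x\to\infty$, then $\log^+(1/W)=o(F)$ and {\rm(S)} holds.
\item[\rm(iv)] If {\rm(S)} holds, then $\int_x^\infty W^2\ge e^{-o(F(x))}$.
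\end{itemize}
\end{lemma}

\begin{proof}
(i) For a larger majorant use the same $h$. For $cW$ use $h/c$.

(ii) If $W\not\to0$, first replace $W$ by $\min(W,(1+x)^{-1/2})$. Put $\varphi=1+\int_0^xW^2$, $\wt W=W/\varphi$ and $h=W$. Then $\int_0^\infty\wt W^2=1$ and $\int_0^xh\wt W=\log\varphi$.

(iii) For $x'=x+1/W(x)$ we have $F(x')\le F(x)+1$ and $\log x'\ge\log(1/W(x))$. This gives the first claim. Hence $\log(1/W)\le\psi(F)+C$ for some concave $C^1$ function $\psi$ with $\psi(0)=0$, $\psi\to\infty$ and $\psi'\to0$. Take $h=\psi'(F)$.

(iv) Put $S=\int_0^xhW$. Then $W^2\ge cS'e^{-S}$, so $\int_x^\infty W^2\ge ce^{-S(x)}$. Moreover, $S=o(F)$.
\end{proof}

For consecutive intervals $J_n=[x_n,x_{n+1})$, $n\ge n_0$, we write
\begin{equation}\label{LbN}
L_n=|J_n|,\qquad b_n=\int_{J_n}W^2,\qquad N_n=L_nb_n .
\end{equation}

\begin{lemma}\label{disc}
Let $W\in L^2$. Assume that $N_n$ is non-decreasing and that $b_n\ge ce^{-Dn}$ for some $D>0$. Then:
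\begin{itemize}
\item[\rm(i)] $\int_{J_n}W\ge N_{n-1}^{1/2}\,b_n/b_{n-1}$, and $\sum_{n_0<i\le n}b_i/b_{i-1}\ge \frac12e^{-D}n$ for large $n$;
\item[\rm(ii)] if $N_n\to\infty$, then $W$ satisfies {\rm(S)}.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b_n\to0$, the intervals cover a half-line. Monotonicity of $W$ gives
\begin{equation}\label{mono}
\frac{W(x_n)}{b_{n-1}}\le N_{n-1}^{-1/2},\qquad N_n^{-1/2}\le\frac{W(x_n)}{b_n}.
\end{equation}
The first inequality and $b_n\le W(x_n)\int_{J_n}W$ give the first claim in (i). The second claim follows from the inequality between the arithmetic and geometric means.

(ii) Put $h(x)=\sup\{W(y)/b_{i-1}:\ i>n_0,\ y\in J_i,\ y\ge x\}$. This function is non-increasing and tends to zero by \eqref{mono}. Let $x\in J_n$. The terms with $i\ge n+2$ are at most $N_{n+1}^{-1/2}\le W(x)/b_{n+1}$, and the remaining ones are at most $W(x)/\min(b_{n-1},b_n)$. Thus $h\le Ce^{Dn}W$ on $J_n$. Also $\int_{J_n}hW\ge b_n/b_{n-1}$. By (i), a large constant multiple of $h$ satisfies (S).
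\end{proof}

\subsection{Solutions and transfer matrices}

Consider the equation $-u''+Qu=Eu$ for $\C^d$-valued $u$. Its transfer matrix is defined by $\vec u(y)=T(x,y;E)\vec u(x)$. For real $E$ the Wronskian is conserved, whence $\|T^{-1}\|=\|T\|\ge1$. If $\Delta$ is an interval of length one, then
\begin{equation}\label{loc}
\sup_\Delta|\vec u|\le C\|u\|_{L^2(\Delta)},
\end{equation}
with $C$ depending only on bounds for $|E|$ and $\int_\Delta|Q|$.

We use the Hilbert inequality of Montgomery and Vaughan \cite{MoV}: if $E_1,\dots,E_n$ are $1/L$-separated, then the matrix with zero diagonal and off-diagonal entries $(E_l-E_j)^{-1}$ has norm at most $\pi L$. Let $u_j$ be solutions at these energies, and let $O(x)$ be the Hermitian matrix with zero diagonal and entries
$$
O_{jl}=\frac{u_j^*u_l'-u_j'^*u_l}{E_l-E_j},\qquad j\ne l.
$$
Then $O_{jl}'=-u_j^*u_l$ for $j\neq l$. Applying the Hilbert inequality to each component gives
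\begin{equation}\label{MVi}
\pm O(x)\le\pi L\diag\big(|\vec u_j(x)|^2\big).
\end{equation}

Finally, triangularizing a square matrix $Y$ in an orthonormal basis gives
\begin{equation}\label{schur}
Y=Y_0+Y_1,\qquad Y_0\ \text{normal with the eigenvalues of }Y,\qquad\|Y_1\|\le\|Y-Y^*\|_2 .
\end{equation}

\section{Two estimates for vector-valued Sturm--Liouville operators}\label{secV}

Fix $d$ and a compact interval $\cI\subset(0,\infty)$. In this section we assume that, on the interval of the variable $x$ under consideration,
\begin{equation}\label{stand}
Q=Q_0+Q_1,\qquad Q_j=Q_j^*,\qquad\int|Q_0|\le1,\qquad|Q_1|\le1 .
\end{equation}
All constants depend only on $d$ and $\cI$. In particular, they do not depend on the number $n$ of energies. We denote by $L_*\ge1$ a sufficiently large such constant.

\subsection{Gram matrices}

\begin{lemma}\label{key}
Let $Z$ be a diagonal $n\times n$ matrix with entries in $\cI+i[-1,1]$. Let $\Psi$ be a $d\times n$ solution of $\Psi''=Q\Psi-\Psi Z$ on $[x_0,x_1]$. Let $K(x)>0$ satisfy
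\begin{equation}\label{lyap}
K'=-\Psi^*\Psi,\qquad KZ-Z^*K=\Psi^*\Psi'-\Psi'^*\Psi .
\end{equation}
Put $\varrho=\tr(\Psi K^{-1}\Psi^*+\Psi'K^{-1}\Psi'^*)$ and $b=\int_{x_0}^{x_1}|Q_1|^2$. There is $c_*>0$ such that, if $\varrho(x_1)\le c_*$ and $b\le c_*$, then
$$
\varrho(x)\le C(\varrho(x_1)+b),\qquad x_0\le x\le x_1 .
$$
\end{lemma}

Given the first relation in \eqref{lyap}, the two sides of the second have equal derivatives. It therefore suffices to check the second relation at one point.

\begin{proof}
Put $G=K^{-1}$ and introduce the $d\times d$ matrices
$$
\beta=\Psi G\Psi^*,\quad\gamma=\Psi'G\Psi^*,\quad\delta=\Psi'G\Psi'^*,\quad
\varepsilon=\Psi ZG\Psi^*,\quad\omega=\Psi ZG\Psi'^* .
$$
From $G'=G\Psi^*\Psi G$ and $ZG-GZ^*=G(\Psi^*\Psi'-\Psi'^*\Psi)G$ we obtain
\begin{align*}
\beta'&=\gamma+\gamma^*+\beta^2,&
\gamma'&=Q\beta-\varepsilon+\delta+\gamma\beta,\\
\delta'&=Q\gamma^*+\gamma Q-\omega-\omega^*+\gamma\gamma^*,&
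\varepsilon'&=\omega+\omega^*+\gamma^2+(\varepsilon-\delta)\beta .
\end{align*}
Add the last two equations and eliminate $\varepsilon-\delta$ by means of the second. The result is $\tr(\delta+\varepsilon+\gamma\beta)'=\tr\big((Q+2\gamma)\beta'\big)$. Taking real parts, we get
\begin{equation}\label{ident}
\mathcal B'=\tr\big(Q\beta'+(\beta')^2\big),\qquad
\mathcal B:=\re\tr\big(\delta+\varepsilon+\gamma\beta+\tfrac13\beta^3\big).
\end{equation}

Put $\phi=\Psi K^{-1/2}$, $\chi=\Psi'K^{-1/2}$ and $Y=K^{1/2}ZK^{-1/2}$. Then $\varrho=\|\phi\|_2^2+\|\chi\|_2^2$, $\varepsilon=\phi Y\phi^*$ and $Y-Y^*=\phi^*\chi-\chi^*\phi$. So $\|Y-Y^*\|_2\le\varrho$, and \eqref{schur} gives, for $\varrho\le1$,
$$
\mathcal B=\|\chi\|_2^2+\re\tr(\phi Y_0\phi^*)+O(\varrho^2).
$$
The spectrum of $\re Y_0$ lies in $\cI$. Hence $c\varrho\le\mathcal B\le C\varrho$ as long as $\varrho$ is below a small constant. In that range $\|\beta'\|_2\le C\varrho$. Completing the square in \eqref{ident} yields
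$$
-\mathcal B'\le\tfrac14\tr Q_1^2+C|Q_0|\mathcal B .
$$
Gronwall's inequality, applied backwards from $x_1$, and a continuity argument finish the proof.
\end{proof}

\subsection{Transfer matrices at separated energies}

Let $J$ be an interval with endpoints $x_0<x_1$ and length $L$. Let $\Phi(\cdot,E)$ be the $d\times2d$ solution whose Cauchy data at $x_1$ form the identity matrix. Put
$$
\cN_J(E)=\|T(x_0,x_1;E)\|^2+\frac1L\int_J\|\Phi(x,E)\|^2dx .
$$

\begin{proposition}\label{bessel}
Let $L\ge L_*$ and $b=\int_J|Q_1|^2\le c_*$. There is a constant $C_1\ge1$ such that, for all $1/L$-separated $E_1,\dots,E_n\in\cI$,
\begin{equation}\label{bes1}
\sum_j\log\cN_J(E_j)\le C_1(n+Lb).
\end{equation}
Consequently,
\begin{equation}\label{bes2}
\sum_j\big(\log\cN_J(E_j)-C_1\big)_+\le C_1Lb .
\end{equation}
\end{proposition}

\begin{proof}
Splitting the points into a bounded number of groups, we may assume that $n\le c_*L$. Put $Q=0$ to the left of $x_0$. For each $j$ choose a column $u_j$ of $\Phi(\cdot,E_j)$ with
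$$
|\vec u_j(x_0)|^2+\frac1L\int_J|u_j|^2\ge\frac{\cN_J(E_j)}{2d}.
$$
Let $\Psi=(u_1,\dots,u_n)$, $Z=\diag(E_j)$ and
$$
K(x)=5L+O(x_1)+\int_x^{x_1}\Psi^*\Psi .
$$
Each $\vec u_j(x_1)$ is a standard basis vector, so $u_j^*u_j'-u_j'^*u_j=0$ and \eqref{lyap} holds. By \eqref{MVi}, $L\le K(x_1)\le9L$. Thus $\varrho(x_1)\le n/L$.

Let $x=x_0-C_0L$, where $C_0$ is a large constant. Since $-(\log\det K)'=\tr(\Psi K^{-1}\Psi^*)\le\varrho$, Lemma \ref{key} gives
$$
\log\det K(x)\le n\log(9L)+C(1+C_0)(n+Lb).
$$
On $[x,x_0]$ the equation is free. Therefore $|\vec u_j(x)|\le C|\vec u_j(x_0)|$ and
$$
K_{jj}(x)\ge cC_0L|\vec u_j(x_0)|^2+\int_J|u_j|^2 .
$$
The off-diagonal part of $K(x)$ is $O(x)$. For large $C_0$, \eqref{MVi} now gives $K(x)\ge\frac12\diag(K_{jj}(x))$. Hence $\det K(x)\ge\prod_jcL\cN_J(E_j)$, which proves \eqref{bes1}. Applying \eqref{bes1} to the points with $\log\cN_J>C_1$ gives \eqref{bes2}.
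\end{proof}

\subsection{The local spectral measure}

Let $H$ be a self-adjoint realization of $\mathcal A$ on a graph, with $Q\in L^1+L^\infty$. We regard the restriction of a function to the leads as one $\C^d$-valued function on $[0,\infty)$, $d=mp_1$. For $y>0$ let $\mathrm{ev}_yf=f(y)$, and for bounded Borel sets $B$ put
$$
\sigma_y(B)=\|\mathrm{ev}_y\mathsf E_H(B)\|_2^2 .
$$

\begin{proposition}\label{ldos}
Assume \eqref{stand} on $[y,y+L]$, where $L\ge L_*$ and $b=\int_y^{y+L}|Q_1|^2\le c_*$. If $B\subset\cI$ is covered by $n$ intervals of length $1/L$, then
$$
\sigma_y(B)\le C\Big(\frac nL+b\Big).
$$
The constant does not depend on the graph, the vertex conditions, or the potential outside $[y,y+L]$.
\end{proposition}

\begin{proof}
Put $\eta=1/L$. Choose a maximal $\eta$-separated set $\{E_j\}\subset B$; it has at most $2n$ points. Put $\zeta_j=E_j+i\eta$ and
$$
\Gamma(E)=\sum_j\frac{\eta^2}{|E-\zeta_j|^2}.
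$$
Then $\Gamma\le C$ everywhere and $\Gamma\ge1/2$ on $B$. It suffices to bound $\int\Gamma\,d\sigma$, where $\sigma$ is the contribution to $\sigma_y$ of one basis vector $v\in\C^d$. Splitting the $E_j$ into a bounded number of groups, we may assume that $n\eta$ is small.

\emph{Step 1: truncation.} Let $\phi_\zeta=G(\cdot,y;\zeta)v$, where $G$ is the Green function of $H$. For $\im\zeta=\eta$,
$$
a(\zeta):=\im\langle\phi_\zeta(y),v\rangle=\eta\|\phi_\zeta\|^2=\eta\|\phi_{\bar\zeta}\|^2=\int\frac{\eta\,d\sigma(E)}{|E-\zeta|^2}.
$$
Use tildes for the operator with the same vertex conditions and with $Q$ replaced by zero for $x>y+L$. For $y<t<y+L$, Green's formula on the graph with leads cut at $t$ gives
$$
|\langle\phi_\zeta(y)-\wt\phi_\zeta(y),v\rangle|\le|\vec\phi_\zeta(t)|\,|\vec{\wt\phi}_{\bar\zeta}(t)| .
$$
Averaging in $t$ and using \eqref{loc}, we get $|a-\wt a|\le C\sqrt{a\wt a}$ at $\zeta=\zeta_j$. So $a\le C\wt a$, and $\int\Gamma\,d\sigma\le Cs$, where $s=\int\Gamma\,d\wt\sigma$.

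\emph{Step 2: the truncated operator.} Let $\Psi$ consist of the solutions that equal $e^{izx}e_l$ for $x\ge y+L$. Here $z^2$ runs through the points $\zeta_j,\bar\zeta_j$, $\im z>0$, and $e_l$ runs through a basis of $\C^d$. Write $\mathcal Z$ for the diagonal matrix of these $z$. Then $K(x)=\int_x^\infty\Psi^*\Psi$ satisfies \eqref{lyap} with $Z=\mathcal Z^2$.

For $x\ge y+L$ we have $\Psi'=i\Psi\mathcal Z$. In the notation of the proof of Lemma \ref{key},
$$
\|\phi\|_2^2=-(\log\det K)'=2\im\tr\mathcal Z\le Cn\eta .
$$
Moreover $\chi=i\phi\widehat Y$, where $\widehat Y=K^{1/2}\mathcal ZK^{-1/2}$ satisfies $\widehat Y-\widehat Y^*=i\phi^*\phi$. By \eqref{schur}, $\|\widehat Y\|\le C$. Thus $\varrho(y+L)\le Cn\eta$, and Lemma \ref{key} gives $\varrho(y)\le C(n\eta+b)$.

The function $f=\frac{\eta}{2i}\sum_j(\wt\phi_{\zeta_j}-\wt\phi_{\bar\zeta_j})$ satisfies $\langle f(y),v\rangle=s$ and $\|f\|^2=\int\Gamma^2d\wt\sigma\le Cs$. On $[y,\infty)$ it is a linear combination of the columns of $\Psi$, so $|f(y)|^2\le\varrho(y)\|f\|^2$. Therefore $s\le C\varrho(y)$.
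\end{proof}

\section{General graphs with finitely many edges}\label{secG}

\subsection{Framework}

Let $Q\in\mathcal Q_W$. As in \cite{GMN}, $A$ denotes the direct sum of the minimal operators of $\mathcal A$ on the edges. The leads are in the limit point case, so $A$ has finite and equal deficiency indices. A \emph{realization} is any self-adjoint extension of $A$. This includes the Hamiltonians with Kirchhoff or $\delta$-type vertex conditions.

Let $\cG_0$ be the union of the finite edges. If a reducing subspace of a realization lies in $L^2(\cG_0;\C^m)$, then the resolvent is compact on it. Hence
\begin{equation}\label{core}
\text{a reducing subspace contained in }L^2(\cG_0;\C^m)\text{ carries discrete spectrum.}
\end{equation}

\subsection{Absence of singular continuous spectrum}

\begin{theorem}\label{thA}
Suppose that $W$ does not satisfy {\rm(S)}. Let $Q\in\mathcal Q_W$, and let $\wt A$ be any realization. Then:
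\begin{itemize}
\item[\rm(i)] $\sigma_{sc}(\wt A)=\emptyset$;
\item[\rm(ii)] $\sigma_{ac}(\wt A)=[0,\infty)$, with constant multiplicity $mp_1$;
\item[\rm(iii)] $\wt A$ is bounded below, and its negative spectrum is discrete and can accumulate only at zero;
\item[\rm(iv)] every compact interval $\cI\subset(0,\infty)$ contains finitely many eigenvalues of $\wt A$.
\end{itemize}
\end{theorem}

By Lemma \ref{maj}, $W\in L^2$. Fix a compact interval $\cI\subset(0,\infty)$. Below, $x_*$ is so large that \eqref{stand} holds on $[x_*,\infty)$ and $\int_{x_*}^\infty W^2\le c_*$. We first transfer Proposition \ref{ldos} to the spectral measure of a fixed vector.

\begin{lemma}\label{mass}
Let $g$ be supported in the part $0\le x\le x_*$ of the leads. Let $x\ge x_*$ and $L\ge L_*$. Suppose that a Borel set $B\subset\cI$ is covered by $n$ intervals of length $1/L$, and that $\|T(x_*,x;E)\|^2\le M$ on $B$. Then
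$$
\mu_g(B)\le C_gM\Big(\frac nL+\int_x^{x+L}W^2\Big),
$$
where $C_g$ does not depend on $x$, $L$, $n$, $M$ or $B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is compact. Put $\bar\sigma=\int_x^{x+1}\sigma_y\,dy$. Let $\Delta$ be a short interval containing a point $E\in B$, and put $f=\mathsf E_{\wt A}(\Delta)g$. Then $\|(\wt A-E)f\|\le|\Delta|\|f\|$.

By variation of constants, $f$ differs on $[0,x+1]$ by $O(|\Delta|\|f\|)$ from the solution at energy $E$ with the same Cauchy data at $x$. The constant here may depend on $x$. Using \eqref{loc}, we get
$$
\|f\|^2=\langle f,g\rangle\le C_gM^{1/2}\|f\|_{L^2(x,x+1)}+O(|\Delta|\|f\|).
$$
Since $\|f\|^2_{L^2(x,x+1)}\le\bar\sigma(\Delta)\|f\|^2$, this gives $\mu_g(\Delta)\le C_gM\bar\sigma(\Delta)+O(|\Delta|^2)$.

Sum over the intervals of a grid that meet $B$, and let the mesh tend to zero. We obtain $\mu_g(B)\le C_gM\bar\sigma(B)$. Now apply Proposition \ref{ldos} and the monotonicity of $W$.
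\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(iii) A potential in $L^1+L^2$ is relatively form compact with respect to the Dirichlet Laplacian. The resolvents of any two realizations differ by an operator of finite rank. Hence $\wt A$ is bounded below and $\sigma_{ess}(\wt A)=[0,\infty)$.

(i) By (iii) and \eqref{core}, it suffices to show that $\mu_g$ has no singular continuous part in $\cI$ when $g$ is a unit vector with compact support in the leads. Suppose the contrary. Then there is a compact set $B\subset\cI$ with $|B|=0$ such that $\nu=\mu_g|_B$ is non-zero and has no atoms. Let $\omega(L)$ be the supremum of the $\nu$-measures of intervals of length $1/L$. Then $\omega(L)\to0$ as $L\to\infty$. We shall construct intervals as in Lemma \ref{disc}(ii), which contradicts the failure of (S).

$\text{(i)}_1$. \emph{The inductive statement.} Put $D=C_1+3$. For $n\ge n_0$ we construct consecutive intervals $J_n$, decreasing Borel sets $B_n\subset B$ and integers $j_n\le n$. In the notation \eqref{LbN}, the sequences $L_n$ and $N_n$ will be non-decreasing, and
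\begin{equation}\label{inv}
b_n\ge e^{-Dn},\qquad N_n\ge2^{j_n},\qquad
\nu(B_n\cap\Delta)\le\frac{2^{-j_n}}{N_n}\ \text{ whenever }|\Delta|=\frac1{L_n},
\end{equation}
where $\Delta$ denotes an interval.

Put $X_n(E)=(\log\|T(x_n,x_{n+1};E)\|^2-C_1)_+$. Divide $\cI$ into cells of length $1/L_n$. Apply \eqref{bes2} to points maximizing $X_n$, separately in the even and in the odd cells. Together with \eqref{inv} this gives
\begin{equation}\label{mean}
\int_{B_n}X_n\,d\nu\le2C_12^{-j_n}.
\end{equation}

To start, choose $j\ge1$ with $16C_12^{-j}\le\nu(B)$, and then $L'\ge L_*$ with $\omega(L')\le4^{-j}$. Take $x_*$ beyond the support of $g$ with $L'W(x_*)\le1$. Let the first interval begin at $x_*$ and have $N=2^j$. Its length is at least $L'$. Give it a sufficiently large index $n_0\ge j$, and put $B_{n_0}=B$, $j_{n_0}=j$. Then \eqref{inv} holds for $n=n_0$.

$\text{(i)}_2$. \emph{Regular steps.} Suppose that the construction has been carried out up to $n-1$. Put
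$$
b(L)=\int_{x_n}^{x_n+L}W^2,\qquad N'=\max\{N_{n-1},\omega(L_{n-1})^{-1/2}\}.
$$
Define $L'$ by $L'b(L')=N'$. Monotonicity of $W$ gives $L'\ge L_{n-1}$.

If $b(L')\ge e^{-Dn}$, we put $L_n=L'$, $B_n=B_{n-1}$ and $j_n=j_{n-1}$. When $N'=N_{n-1}$, the last inequality in \eqref{inv} is inherited. Otherwise it follows from $\omega(L_{n-1})=(N')^{-2}\le2^{-j_n}/N'$.

$\text{(i)}_3$. \emph{Exceptional steps.} If $b(L')<e^{-Dn}$, we put $j_n=j_{n-1}+1$ and make two removals from $B_{n-1}$.

Let $n'$ be the preceding exceptional index, or $n_0$ if there is none. First remove the set where $\sum_{i=n'}^{n-1}X_i>n-n'$. By \eqref{mean} its measure is at most $2C_12^{-j_{n-1}}$. Over all exceptional steps, such removals cost at most $\nu(B)/4$. The second removals will be seen to cost at most $\nu(B)/4$ as well. So the remaining set $B'$ has $\nu(B')\ge\nu(B)/2$, and on it
$$
\|T(x_*,x_n;E)\|^2\le e^{(C_1+1)n}.
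$$

Apply Lemma \ref{mass} to $B'$ and let $L\to\infty$. Since $B$ is a compact null set, we get
$$
\nu(B)/2\le C_ge^{(C_1+1)n}b(\infty).
$$
For large $n_0$ this implies $b(\infty)>2e^{-Dn}$. So we can define $L_n>L'$ by $b(L_n)=2e^{-Dn}$, and then $N_n\ge2N'$.

Now divide $\cI$ into half-open cells of length $1/L_n$. Remove from $B'$ those cells in which $B'$ has measure greater than $2^{-j_n-1}/N_n$. There are at most $2^{j_n+1}N_n$ such cells. By Lemma \ref{mass}, the removed measure is at most
$$
C_ge^{(C_1+1)n}(2^{j_n+1}+1)b_n\le8C_ge^{-n}.
$$
The sum of these bounds is at most $\nu(B)/4$ for large $n_0$. The remaining set $B_n$ satisfies \eqref{inv}.

This completes the induction. Since $b_n\to0$ and $N_n\ge1$, we have $L_n\to\infty$. Hence $N_n\ge\omega(L_{n-1})^{-1/2}\to\infty$. Lemma \ref{disc}(ii) gives (S), a contradiction.

(ii) We adapt the entropy argument of \cite{DK,MV}. By the Kato--Rosenblum theorem, it suffices to treat the Dirichlet operator on $[x_*,\infty)$. We must show that its $d\times d$ Weyl function $M$ satisfies $\im M(E+i0)>0$ for a.e.\ $E\in\cI$.

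Let $M_X$ be the Weyl function for the potential cut off at $X$. Conservation of the Wronskian of the outgoing solution gives $\im M_X(E+i0)\ge c\|T(x_*,X;E)\|^{-2}$ on $\cI$. Averaging \eqref{bes1} over the translates of a grid gives
$$
\int_\cI\log\|T(x_*,X;E)\|^2dE\le C
$$
for all large $X$. The Poisson representation and Jensen's inequality then yield, for small $\eta>0$,
$$
\int_\cI\log^+\big\|(\im M_X(E+i\eta))^{-1}\big\|\,dE\le C .
$$
Let $X\to\infty$, then $\eta\to0$, and apply Fatou's lemma.

(iv) Suppose that $\cI$ contains infinitely many eigenvalues. By \eqref{core}, for each $N$ there are distinct eigenvalues $E_1,\dots,E_N\in\cI$ whose eigenfunctions $u_j$ do not vanish identically on the leads. Choose consecutive intervals $J_i$ with $L_ib_i=N$. Start so far out that $L_i\ge L_*$ and the $E_j$ are $1/L_i$-separated. By \eqref{bes1}, $\prod_j\cN_{J_i}(E_j)\le e^{2C_1N}$.

Write $\vec u_j(x_{i+1})=T(y,x_{i+1};E_j)\vec u_j(y)$. Taking $y=x_i$, and then averaging over $y\in J_i$ with the help of \eqref{loc}, we get
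$$
|\vec u_j(x_i)|^2\le\cN_{J_i}(E_j)|\vec u_j(x_{i+1})|^2,\qquad
L_i|\vec u_j(x_{i+1})|^2\le C\cN_{J_i}(E_j)\|u_j\|^2 .
$$
Geometric means over $j$ give $L_i=O(e^{2C_1i})$. Thus $\log x_i\le2C_1i+O(1)$, and Lemma \ref{disc}(i) applies with $D=2C_1$. It follows that $\liminf F(x)/\log x\ge c\sqrt N$, with $c$ independent of $N$. So $F(x)/\log x\to\infty$, which contradicts Lemma \ref{maj}(iii).
\end{proof}

\section{Potentials with singular continuous spectrum}\label{secC}

Let $H_V$ denote the scalar operator $-d^2/dx^2+V$ on $[0,\infty)$ with the Dirichlet condition.

\begin{theorem}\label{thB}
If $W$ satisfies {\rm(S)}, then there is a real $V\in L^2$ with $|V|\le W$ such that $H_V$ has singular continuous spectrum in $[1,4]$.
\end{theorem}

Take $Q=VI_m$ on one lead of $\cG$ and $Q=0$ elsewhere. The Dirichlet realization on $\cG$ then has $H_V$ as a direct summand. So Theorems \ref{thA} and \ref{thB} together prove Theorem \ref{main}.

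\begin{remark}
Theorem \ref{thA} concerns all realizations. The converse produces singular continuous spectrum for the Dirichlet realization; we make no such claim for an arbitrary prescribed vertex coupling.
\end{remark}

\subsection{Reflecting potentials}

We write $E=k^2$ and regard spectral measures as measures in $k$. For a real solution put $u=R\sin\theta$, $u'=kR\cos\theta$. Then
\begin{equation}\label{pruf}
\theta'=k-\frac Vk\sin^2\theta,\qquad(\log R)'=\frac V{2k}\sin2\theta .
\end{equation}
Suppose that $V$ vanishes beyond $x$ and that $u(\cdot,k)$ satisfies the boundary condition at zero. The eigenfunction expansion gives, for $k>0$ and real compactly supported $g$,
\begin{equation}\label{dens}
d\mu_g=\frac2\pi\,\frac{\langle u,g\rangle^2}{R(x,k)^2}\,dk,\qquad
d\sigma_y=\frac2\pi\,\frac{u(y,k)^2}{R(x,k)^2}\,dk .
\end{equation}
For $V$ on $[0,\ell]$, let $T_V(k)\in SL(2,\R)$ be the transfer matrix in the coordinates $(u,u'/k)$. The results of Section \ref{secV} will be used with $d=1$, $Q_0=0$ and $\cI=[1/4,9]$.

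\begin{lemma}\label{entropy}
Let $w>0$ and $1/\ell$ be smaller than a suitable absolute constant. For any $k_1,\dots,k_n\in[1,2]$ there is a potential $V$ on $[0,\ell]$ with $|V|\le w$ and
$$
\sum_j\log\|T_V(k_j)\|\ge\frac{w\ell\sqrt n}{60}.
$$
\end{lemma}

\begin{proof}
On the torus $(\R/\pi\mathbb Z)^n$ consider the autonomous system
$$
\theta_j'=k_j-\frac V{k_j}\sin^2\theta_j,\qquad V=w\tanh Y,\qquad Y=\frac1{\sqrt n}\sum_j\frac{\sin2\theta_j}{k_j}.
$$
Put $\Xi=n^{-1}\sum_jk_j^{-2}(\cos^22\theta_j-\cos2\theta_j)$, so that $\Xi\le2$. The divergence of the vector field equals
$$
w\sqrt n\,\big(\Xi\,(1-\tanh^2Y)-Y\tanh Y\big)\ \ge\ w\sqrt n\,(\Xi-3Y\tanh Y).
$$
Since $\theta_j'=k_j+O(w)$, along every trajectory we have $\int_0^\ell\Xi\ge\ell/8-C(1+w\ell)\ge\ell/10$.

The time-$\ell$ map is a diffeomorphism of the torus, so its Jacobian is at most one at some point. Along the trajectory from that point the integral of the divergence is non-positive. Hence $\int_0^\ell Y\tanh Y\ge\ell/30$. Use this trajectory to define $V(x)$. By \eqref{pruf}, $\sum_j(\log R_j)'=\frac12w\sqrt n\,Y\tanh Y$, and the claim follows.
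\end{proof}

From now on a \emph{cell} is a dyadic subinterval of $[1,2]$. Its length is $1/\ell$, where $\ell$ is a power of two.

\begin{proposition}\label{block}
There are absolute constants $c_2>0$, $C_2\ge1$ and $q\in(0,1)$ with the following property. Let $\mathcal C$ be a union of $n\ge1$ cells of length $1/\ell$, with $\sqrt n/\ell\le c_2$, and put $b=|\mathcal C|$. Then there is a random potential on $J=[0,C_2\ell]$, with $|V|\le\sqrt n/\ell$, for which the following holds.

Let $u(\cdot,k)$, $k\in[1,2]$, be real solutions with non-random, non-zero Cauchy data at $0$, measurable in $k$. Let $R_-$ and $R_+$ be their amplitudes at the left and right ends of $J$. Then:
\begin{itemize}
\item[\rm(i)] $e^{-Cb}\le\Ex(R_-/R_+)^2\le e^{Cb}$;
\item[\rm(ii)] $\Ex(R_-/R_+)\le e^{Cb}$, and $\Ex(R_-/R_+)\le qe^{Cb}$ for $k\in\mathcal C$;
\item[\rm(iii)] for every Borel set $B\subset[1,2]$,
$$
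\int_B\Ex\Big(R_+^{-2}\int_Ju^2\Big)dk\le C\ell\big(|B|+\sqrt{b|B|}\big).
$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed fraction of the cells.} Apply Lemma \ref{entropy} to the centres $k_j$ of the cells, with $w=\epsilon_0\sqrt n/\ell$. Here $\epsilon_0\le1/4$ is a small absolute constant. Note that $w^2\ell\le\epsilon_0^2\le c_*$, because $n\le\ell$. We get $\sum_j\log\|T_V(k_j)\|\ge\epsilon_0n/60$.

Write $\cN_j=\cN_{[0,\ell]}(k_j^2)$, so that $\|T_V(k_j)\|\le2\cN_j^{1/2}$. By \eqref{bes1}, the points with $\log\cN_j\ge2C_1$ contribute at most $2C_1\epsilon_0^2n$ to the sum. Every other point contributes at most $2C_1$. For small $\epsilon_0$ there are therefore at least $cn$ points with
$$
\log\|T_V(k_j)\|\ge\epsilon_0/200,\qquad\log\cN_j\le2C_1 .
$$
At such a point, variation of constants gives $\|T_V(k)-T_V(k_j)\|\le C\ell|k-k_j|$ for $|k-k_j|\le1/\ell$. Thus $\|T_V(k)\|\ge1+c$ for $|k-k_j|\le c/\ell$. We call the corresponding cells \emph{treated}.

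\emph{Step 2: all the cells.} Repeat Step 1 on the untreated cells a bounded number of times, until at most $n/4$ remain. Replace these by their dyadic parents, replace $\ell$ by $\ell/2$, and continue. At generation $i$ there are at most $4^{-i}n$ cells, of length $1/\ell_i$ with $\ell_i=2^{-i}\ell$. The process stops once $4^{-i}n<1$.

We obtain a finite list of potentials, all bounded by $\epsilon_0\sqrt n/\ell$. Every $k\in\mathcal C$ lies in a cell treated by one of them. Their lengths $\ell'$ satisfy
\begin{equation}\label{lengths}
\ell'\ge\ell/\sqrt n,\qquad\sum\ell'\le C\ell,\qquad\sum1/\ell'\le C\sqrt n/\ell\le Cb .
\end{equation}

\emph{Step 3: randomization.} Give each potential $V$ of the list its own slot of length $4\ell'$. In the slot put a gap of length uniformly distributed in $[0,\ell']$. Follow it by $V_s(x)=s^2V(sx)$, with $s$ uniformly distributed in $[1-2/\ell',1+2/\ell']$, and then by zero. All choices are independent. Place the slots one after another.

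We have $T_{V_s}(k)=T_V(k/s)$. Hence, for $k$ in a cell treated by $V$, $\|T_{V_s}(k)\|\ge1+c$ with probability at least $c$. After the gap, the distribution of $\theta$ modulo $\pi$ has density $1+O(1/\ell')$ with respect to the uniform one.

For $T\in SL(2,\R)$, the mean of $|Te|^{-2}$ over unit vectors $e$ equals one. The mean of $|Te|^{-1}$ is at most one, and it is bounded away from one when $\|T\|\ge1+c$. Multiplying over the slots and using \eqref{lengths}, we get (i) and (ii).

\emph{Step 4: proof of} (iii). Fix a slot, and let $w\le\epsilon_0\sqrt n/\ell$ be the amplitude used for its potential $V$ in Step 1. The later slots change the expectation in (iii) by a bounded factor, as in (i). The free parts of the slot contribute at most $C\ell'|B|$, and the part of $J$ after the last slot contributes at most $C\ell|B|$.

For the remaining part of the slot, let $f(k)$ be the mean of $R(\ell',k)^{-2}\int_0^{\ell'}u^2$ over the initial angle, computed for the undilated potential $V$. Let $U\subset[1/2,3]$ be a union of $r$ intervals of length at most $11/\ell'$. Use \eqref{dens} and Proposition \ref{ldos} with $L=\min(\ell',\sqrt r/w)$, for each boundary condition at zero, and average. The change from the Pr\"ufer angle to the boundary parameter has bounded Jacobian. This gives
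$$
\int_Uf\,dk\le C\ell'\Big(\frac r{\ell'}+w\sqrt r\Big).
$$
For each cell $\Delta$ of length $1/\ell'$, let $M_\Delta$ be the integral of $f$ over the $5/\ell'$-neighbourhood of $\Delta$. By the last estimate, the $r$-th largest of the numbers $M_\Delta$ is at most $C(1+\ell'w/\sqrt r)$.

After averaging over the gap and over $s$, the contribution to (iii) is at most $C\sum_\Delta t_\Delta M_\Delta$, where $t_\Delta=\ell'|B\cap\Delta|$. Here $0\le t_\Delta\le1$ and $\sum t_\Delta=\ell'|B|$. The contribution is therefore at most
$$
C\big(\ell'|B|+\ell'w\sqrt{\ell'|B|}\big)\le C\ell'\big(|B|+\sqrt{b|B|}\big).
$$
Summing over the slots finishes the proof.
\end{proof}

\subsection{Concentration on a null set}

The next statement makes almost all of a prescribed part of the spectral measure singular.

\begin{proposition}\label{conc}
For every $P\ge1$ and $\eta>0$ there is $\epsilon>0$ with the following property. Let $V$ be bounded and real on $[0,x_0]$, let $g\in L^2(0,x_0)$ be a real unit vector, and let $\lambda\ge1/\epsilon$. Let $B_0\subset[1,2]$ be compact. Suppose that for $k\in B_0$ the Dirichlet solution can be normalized by $\langle u,g\rangle=1$, and then satisfies
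$$
\int_0^{x_0}u^2\le P,\qquad R(x_0,k)^{-2}\ge\lambda .
$$
Let $W$ and $h$ be positive and non-increasing on $[x_0,\infty)$, and put $S(x)=\int_{x_0}^xhW$. Suppose that
\begin{equation}\label{hyp}
W\le1/\lambda,\qquad\int_{x_0}^\infty W^2\le\epsilon,\qquad h\le\epsilon\min\{1,\lambda We^S\},\qquad S(\infty)=\infty .
\end{equation}
Then $V$ has an extension with $|V|\le W$ on $(x_0,\infty)$ such that, for some compact $B\subset B_0$ with $|B|=0$,
$$
\mu_g(B)\ge\frac2\pi\int_{B_0}\frac{dk}{R(x_0,k)^2}-\eta .
$$
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1]$ with $e^\tau q<1$, and put $\kappa=\tau/8$. Below we choose, in this order, a small absolute constant $\gamma$, a small $\delta=\delta(\eta)$, and $\epsilon$. The constants $c,C$ are absolute.

\emph{Step 1: the largest $h$.} Replace $h$ repeatedly by
$$
\epsilon\min\Big\{1,\inf_{x_0\le y\le x}\lambda W(y)e^{S(y)}\Big\},
$$
recomputing $S$ each time. This produces an increasing sequence of functions. Its limit satisfies \eqref{hyp} and is a fixed point, so we may assume that $h$ is a fixed point.

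Put $a=W/h$ and $a_0=1/(\epsilon\lambda)$. Then $a(x_0)=a_0$ and $a\ge a_0e^{-S}$. For $x'\le x$ the fixed point equation gives
$$
a(x)\le\max\{a(x'),a_0e^{-S(x')}\}=a(x').
$$
So $a$ is non-increasing.

Define $x_n$ by $S(x_n)=\kappa n$. Put $J_n=[x_n,x_{n+1}]$, $L_n=|J_n|$, $h_n=h(x_n)$ and $a_n=a(x_n)$. Since $W^2dx=a\,dS$ and $h^2dx=a^{-1}dS$,
\begin{equation}\label{win}
a_0e^{-\kappa n}\le a_n\le a_0,\qquad\int_{J_n}W^2\le a_0,\qquad L_n\le Ch_{n+1}^{-2}a_0^{-1}e^{\kappa n}.
\end{equation}
Call $J_n$ \emph{good} if $a_{n+1}\ge a_n/e$. By \eqref{win}, at least half of the intervals $J_0,\dots,J_n$ are good, for every $n$.

\emph{Step 2: the retained energies.} We construct a random potential successively on the intervals $J_n$. Put
$$
\rho_n(k)=R(x_n,k)^{-2},\qquad\lambda_n=\delta\lambda e^{\tau n},\qquad p_n=\gamma h_{n+1}^{-2}e^{-\kappa n},
$$
and define compact sets
$$
B_{n+1}=\Big\{k\in B_n:\ \rho_{n+1}(k)\ge\lambda_{n+1},\ \int_{J_n}u^2\le p_n\Big\}.
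$$
By \eqref{dens}, $\frac2\pi\int_{B_0}\rho_n\le1$. Thus
\begin{equation}\label{size}
|B_n|\le\frac{C}{\lambda_n}=C\frac\epsilon\delta\,a_0e^{-\tau n}.
\end{equation}
If $P\le\gamma\epsilon^{-2}$, then $\int_0^{x_n}u^2\le C\gamma h_n^{-2}$ on $B_n$.

Take $r$ points of $B_n$ that are $1/\ell$-separated, and consider the Gram matrix of their solutions in $L^2(0,x_n)$. Its off-diagonal part is $-O(x_n)$. By \eqref{MVi}, its norm is at most $C(\gamma h_n^{-2}+\ell/\lambda_n)$. On the other hand, $\langle u,g\rangle=1$ for each of these solutions, so the norm is at least $r$. Hence the cells of length $1/\ell$ that meet $B_n$ have total length at most
\begin{equation}\label{cover}
C\Big(\frac\gamma{h_n^2\ell}+\frac1{\lambda_n}\Big).
\end{equation}

\emph{Step 3: the potential on $J_n$.} If $J_n$ is not good, put $V=0$ on it. Let $J_n$ be good, and let $\ell$ be the largest power of two with $2C_2\ell h_nW(x_n)\le\kappa/2$. Then $1/\ell\le Ch_n^2a_n$. Moreover, $S$ increases by at most $\kappa/2$ on $[x_n,x_n+2C_2\ell]$, so
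$$
\int_{x_n+2C_2\ell}^{x_{n+1}}W^2\ge\frac{\kappa a_n}{2e}.
$$
Put $\ell_i=2^i\ell$. Consider those intervals $J_{n,i}=[x_n+C_2\ell_i,x_n+2C_2\ell_i]$, $i\ge0$, that lie in $J_n$. Put $w_i=W(x_n+2C_2\ell_i)$ and $r_i=\lfloor w_i^2\ell_i^2\rfloor$. By monotonicity of $W$, and since $h_n\le\epsilon$,
$$
\sum_i\frac{r_i}{\ell_i}\ge\frac1{2C_2}\int_{x_n+2C_2\ell}^{x_{n+1}}W^2-\frac2\ell\ge ca_n .
$$
By \eqref{win}--\eqref{cover}, the cells of length $1/\ell$ that meet $B_n$ have total length at most $C(\gamma+\epsilon/\delta)a_n$. This is less than $ca_n$ when $\gamma$ and $\epsilon/\delta$ are small.

Subdividing these cells successively, we can therefore split their union into sets $\mathcal C_i$, each consisting of at most $r_i$ cells of length $1/\ell_i$. On $J_{n,i}$ place an independent copy of the potential of Proposition \ref{block} for $\mathcal C_i$, if $\mathcal C_i\neq\emptyset$. Put $V=0$ on the rest of $J_n$. Then $|V|\le W$ and $\sum_i|\mathcal C_i|\le b_n:=\int_{J_n}W^2$. The law of this piece depends on the past only through a finite set of cells.

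Let $\Ex_n$ denote expectation given the potential on $[0,x_n]$. Proposition \ref{block} gives, for $k\in B_n$,
\begin{equation}\label{mart}
\Ex_n\rho_{n+1}\ge e^{-Cb_n}\rho_n,\qquad\Ex_n\rho_{n+1}^{1/2}\le q_ne^{Cb_n}\rho_n^{1/2},
\end{equation}
where $q_n=q$ if $J_n$ is good and $q_n=1$ otherwise. It also gives
\begin{equation}\label{norm}
\Ex_n\int_{B_n}\rho_{n+1}\Big(\int_{J_n}u^2\Big)dk\le CL_n\big(|B_n|+\sqrt{a_0|B_n|}\big).
\end{equation}

\emph{Step 4: the losses.} We have $\sum b_n\le\epsilon$ and $\int_{B_0}\rho_0^{1/2}\le C\lambda^{-1/2}$. By \eqref{mart}, the expected $\rho_{n+1}$-mass of the part of $B_n$ where $\rho_{n+1}<\lambda_{n+1}$ is at most
$$
\lambda_{n+1}^{1/2}\,\Ex\int_{B_n}\rho_{n+1}^{1/2}\le C\sqrt\delta\,(e^\tau q)^{(n+1)/2}.
$$
By \eqref{norm}, \eqref{win} and \eqref{size}, the expected mass of the part where $\int_{J_n}u^2>p_n$ is at most
$$
Cp_n^{-1}L_na_0\sqrt{\epsilon/\delta}\,e^{-\tau n/2}\le C\gamma^{-1}\sqrt{\epsilon/\delta}\,e^{-\tau n/4}.
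$$
Both bounds are summable. Together with the first inequality in \eqref{mart}, they give
$$
\Ex\int_{B_n}\rho_n\ge e^{-C\epsilon}\int_{B_0}\rho_0-C\sqrt\delta-C\gamma^{-1}\sqrt{\epsilon/\delta}\ge\int_{B_0}\rho_0-\eta
$$
for all $n$, once $\delta$ and then $\epsilon$ are small enough.

Put $B=\bigcap B_n$. By \eqref{size}, $|B|=0$. The spectral measures of $g$ for the potentials cut off at $x_n$ converge weakly to $\mu_g$, by strong resolvent convergence. The sets $B_n$ are compact and decreasing, so
$$
\mu_g(B)\ge\limsup_n\frac2\pi\int_{B_n}\rho_n .
$$
These integrals are uniformly bounded. By the reverse Fatou lemma, some outcome has the required property.
\end{proof}

\subsection{Splitting of eigenvalues}

The singular measure just constructed might be pure point. In this subsection we deal with that possibility under the assumption
\begin{equation}\label{fast}
W\in L^2,\qquad F(x)/\log x\to\infty .
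\end{equation}
Take $g=1_{[0,1]}$, and consider potentials with $|V|\le W$ that vanish on $[0,1]$. Write $\mu_V$ for the spectral measure of $g$. For $k\in[1,2]$ normalize the Dirichlet solution by $\langle u,g\rangle=1$. Then $\mu_V(\{k\})=\|u(\cdot,k)\|^{-2}$.

Call a point $y$ \emph{$K$-regular} if
$$
W(x)\ge\tfrac12W(y)\exp\Big(-\frac1K\int_y^xW\Big)\qquad\text{for all }x\ge y .
$$
By Lemma \ref{maj}(iii), $\log W+F/K\to\infty$. Nearly minimizing this function on half-lines shows that, for every $K$, there are arbitrarily large $K$-regular points.

Given distinct $k_1,\dots,k_M\in(1,2)$ and a potential on $[0,y]$, we can continue it by
\begin{equation}\label{feed}
V=-\frac W{2M}\sum_lk_l\sin2\theta_l,\qquad x>y .
\end{equation}
Here the angles $\theta_l$ solve the system obtained by inserting \eqref{feed} in \eqref{pruf}. Clearly $|V|\le W$.

In $(\log R_j^2)'$ the only non-oscillating term is $-W/(4M)$. Since $\theta_l'=k_l+O(W)$ and $W$ is monotone, integration by parts bounds the integrals of the other terms by $O(W(y)+\int_y^\infty W^2)$. So, for large $y$,
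\begin{equation}\label{decay}
\frac12\le\frac{R_j(x)^2}{R_j(y)^2}\exp\Big(\frac1{4M}\int_y^xW\Big)\le2,\qquad x\ge y .
\end{equation}
In particular, every $k_j^2$ is an eigenvalue, by \eqref{fast}.

\begin{lemma}\label{split}
Assume \eqref{fast}. Suppose that $\mu_V$ has atoms $k_1,\dots,k_M\in(1,2)$ of total mass greater than $c_0>0$. Let $X_0\ge1$ and $\varepsilon>0$. Then there are a potential $\wt V$, with $|\wt V|\le W$ and $\wt V=V$ on $[0,X_0]$, and a compact null set $B\subset(1,2)$ such that
$$
\mu_{\wt V}(B)>c_0,\qquad\mu_{\wt V}(\{k\})\le\varepsilon\quad\text{for all }k\in B .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: equal rates of decay.} Let $y>X_0$ be a large $8M$-regular point. On $[y,y+1/W(y)]$ the squared amplitudes of the eigenfunctions change by a factor of at most $e$. By \eqref{loc}, $R_j(y)^2/W(y)\to0$ as $y\to\infty$.

Replace $V$ beyond $y$ by \eqref{feed}. By \eqref{decay} and regularity, $\int_y^\infty R_j^2\le CMR_j(y)^2/W(y)$. So for large $y$ the new eigenfunctions $u_j$ still satisfy $\sum_j\|u_j\|^{-2}>c_0$. Fix this potential. In the rest of the proof, constants may depend on it.

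Put $r(x)=e^{-F(x)/4M}$. Then $R_j^2\asymp r$, $xr(x)\to0$ and $r=o(W)$.

\emph{Step 2: the shape of the peaks.} Let $v_j$ be a second solution at $k_j$, with $u_jv_j'-u_j'v_j=1$. In the coordinates $(u,u'/k_j)$, write its Cauchy data as $t(x)$ times those of $u_j$, plus an orthogonal vector of length $1/(k_jR_j)$. Then $|t'|\le CW/R_j^2$, so $|t|\le C/r$. Hence $|\vec v_j|^2\le C/r$.

Let $k=k_j+sr(X)$, where $|s|\le s_0$ and $X\to\infty$, and put $\xi=k^2-k_j^2$. Write $\vec u(x,k)=f_1\vec u_j+\xi f_2\vec v_j$. Then $f_1(0)=1+o(1)$, $f_2(0)=0$, and
$$
f_1'=\xi u_jv_jf_1+\xi^2v_j^2f_2,\qquad f_2'=-u_j^2f_1-\xi u_jv_jf_2 .
$$
On $[0,X]$ all coefficients other than $u_j^2$ are $O(r(X))$, and $Xr(X)\to0$. So $f_1\to1$ uniformly, $f_2$ is bounded, and $f_2(X)\to-\|u_j\|^2$. Consequently,
$$
R(X,k)^2=r(X)\big(|\mathbf p-2k_j\|u_j\|^2s\,\mathbf q|^2+o(1)\big).
$$
Here $\mathbf p=r^{-1/2}(u_j,u_j'/k_j)$ and $\mathbf q=r^{1/2}(v_j,v_j'/k_j)$ are evaluated at $X$. These vectors are bounded, and their determinant is $1/k_j$. Therefore
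$$
\frac2\pi\int_\R\frac{ds}{|\mathbf p-2k_j\|u_j\|^2s\,\mathbf q|^2}=\frac1{\|u_j\|^2},
$$
with tails that are small uniformly in $X$.

Put $B_0=\bigcup_j\{k:|k-k_j|\le s_0r(X)\}$. We can fix $s_0$, $\eta>0$ and $C_3\ge1$ such that, for all large $X$,
$$
\frac2\pi\int_{B_0}\frac{dk}{R(X,k)^2}>c_0+\eta,
$$
and, for $k\in B_0$,
$$
C_3^{-1}r(X)\le R(X,k)^2\le C_3r(X),\qquad\int_0^Xu^2\le C_3 .
$$

\emph{Step 3: a gap.} Put $\Lambda=\max(1,3C_3/\varepsilon)$ and $P=C_3(1+\Lambda)$. Take $\epsilon=\epsilon(P,\eta)\le1$ from Proposition \ref{conc}, and put $K=2eC_3\Lambda/\epsilon$.

Let $y'$ be a large $K$-regular point, and put $\omega=W(y')$. Define $X$ by $r(X)=\Lambda\omega$. Then $X\le y'$, and $X\to\infty$ as $y'\to\infty$. Keep the potential on $[0,X]$, and put it equal to zero on $[X,x_0]$, where $x_0=X+1/\omega$. On $B_0$ we then have
$$
\frac1\varepsilon\le\frac\Lambda{3C_3}\le\int_0^{x_0}u^2\le P,\qquad R(x_0,k)^{-2}\ge\lambda:=\frac1{C_3\Lambda\omega}.
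$$
The majorant $\wt W=\min(W,\omega)$ satisfies
$$
\wt W(x)\ge\frac\omega{2e}\exp\Big(-\frac1K\int_{x_0}^x\wt W\Big),\qquad x\ge x_0 .
$$
For large $y'$, the hypotheses of Proposition \ref{conc} therefore hold with $\wt W$ and $h=1/K$. We obtain $\wt V$ and a compact null set $B\subset B_0$ with $\mu_{\wt V}(B)>c_0$. The lower bound for $\int_0^{x_0}u^2$ shows that every atom in $B$ has mass at most $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

By Lemma \ref{maj}(ii) we may assume that $W\in L^2$. There are two cases.

\emph{Case 1: $\liminf F(x)/\log x<\infty$.} Multiplying $W$ by a small constant, we may assume that $F(x)\le\frac12\log x$ along a sequence tending to infinity. Let $|V|\le W$ and $k\ge1$. Along this sequence \eqref{pruf} gives $\int_0^xR^2\ge R(0)^2\sqrt x$. So $H_V$ has no eigenvalues in $[1,4]$, and it suffices to produce singular spectrum there.

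Take a large point $x_0$ of the sequence. Put $V=0$ on $[0,x_0]$, and let $g$ be the normalized restriction of $\sin x$ to this interval. On $B_0=[1,1+1/x_0]$, a direct computation gives
$$
R(x_0,k)^{-2}\ge x_0/4,\qquad\int_0^{x_0}u^2\le4 .
$$
Put $\lambda=\sqrt{x_0}$. Then $W(x_0)\le F(x_0)/x_0\le1/\lambda$. The function $h$ from (S) tends to zero, so $\int_0^{x_0}hW=o(\log x_0)$. Hence \eqref{hyp} holds for any prescribed $\epsilon$ once $x_0$ is large. Proposition \ref{conc}, with $P=4$ and $\eta=1/16$, gives a null set of positive spectral measure.

\emph{Case 2: $F(x)/\log x\to\infty$.} Formula \eqref{feed} with $M=1$ gives a potential $V_0$ whose measure has an atom in $(1,2)$. Let $c_0>0$ be smaller than its mass.

Apply Lemma \ref{split} repeatedly, with $\varepsilon=2^{-i-1}$ at the $i$-th step. If at some step the measure on $B$ has a continuous part, we are done. Otherwise we obtain a potential $V_i$ and finitely many atoms in $(1,2)$, each of mass less than $2^{-i}$, with total mass greater than $c_0$. Surround them by small disjoint open intervals $U_{i,l}$, with union $U_i$, such that $|U_i|\le2^{-i}$ and
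\begin{equation}\label{open}
\mu_{V_i}(U_i)>c_0,\qquad\mu_{V_i}(\overline{U_{i,l}})<2^{-i}\quad\text{for all }l .
\end{equation}
By weak convergence of spectral measures, there is $X_i>X_{i-1}+1$ such that \eqref{open} persists for every potential bounded by $W$ that agrees with $V_i$ on $[0,X_i]$. At the next step we keep the potential on $[0,X_i]$.

The potentials $V_i$ stabilize on compact sets to a potential $V$, and $\mu_V$ satisfies \eqref{open} for all $i$. The set $\limsup U_i$ has Lebesgue measure zero and $\mu_V$-measure at least $c_0$. It contains no atoms of $\mu_V$. Hence $H_V$ has singular continuous spectrum in $[1,4]$. \qed

\begin{thebibliography}{99}

\bibitem{BL} R. Benguria and M. Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. 7 (2000), 195--203.

\bibitem{Dam} D. Damanik, \emph{Verblunsky coefficients with Coulomb-type decay}, arXiv:math/0412515.

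\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{GT} F. Gesztesy and G. Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

\bibitem{GMN} Ya. Granovskyi, M. Malamud and H. Neidhardt, \emph{Non-compact quantum graphs with summable matrix potentials}, arXiv:2012.03097.

\bibitem{Kis} A. Kiselev, \emph{Imbedded singular continuous spectrum for Schr\"odinger operators}, J. Amer. Math. Soc. 18 (2005), 571--603.

\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. 194 (1998), 1--45.

\bibitem{Liu} W. Liu, \emph{Revisiting the Christ--Kiselev's multi-linear operator technique and its applications to Schr\"odinger operators}, arXiv:2007.00617.

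\bibitem{MV} S. Molchanov and B. Vainberg, \emph{Schr\"odinger operators with matrix potentials. Transition from the absolutely continuous to the singular spectrum}, arXiv:math-ph/0308012.

\bibitem{MoV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{Ong} B.-S. Ong, \emph{On the limiting absorption principle and spectra of quantum graphs}, in: Quantum Graphs and Their Applications, Contemp. Math. 415, Amer. Math. Soc., 2006.

\bibitem{Pea} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. 60 (1978), 13--36.

\bibitem{Rem} C. Remling, \emph{The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials}, Comm. Math. Phys. 193 (1998), 151--170.

\bibitem{Rue} D. Ruelle, \emph{Positivity of entropy production in nonequilibrium statistical mechanics}, J. Stat. Phys. 85 (1996), 1--23.

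\end{thebibliography}

\end{document}
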